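# Undecidability of Value Approximation for Unambiguous POMDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reachability value of a partially observable Markov decision process (POMDP) cannot be approximated in general. It can be approximated when hidden paths never split (posterior-deterministic POMDPs). It can also be approximated when the controller is blind and the number of hidden paths grows polynomially. We show that bounding the number of hidden paths does not suffice once the controller receives observations. For every fixed $\varepsilon\in(0,1)$, no algorithm distinguishes value $1$ from value at most $\varepsilon$, even if hidden paths never merge and every history is consistent with at most $22$ of them. With $44$ in place of $22$, the result holds for two observations, which is the least possible number.

## 1 Introduction

This paper determines whether low ambiguity makes the value of a POMDP approximable. We first recall the model and the problem, and then the restrictions under which the problem is known to be decidable.

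**POMDPs with reachability objectives.** In a POMDP, a controller chooses actions, the state changes at random, and the controller sees only an observation of each step. The *reachability value* is the supremum, over all strategies, of the probability of visiting a target state. If there is only one observation, the controller is *blind* and the model is a probabilistic automaton.

**The analysis problems.** The *approximation problem* asks for the value up to a given additive error. The *value-1 problem* asks whether the target can be reached with probability arbitrarily close to $1$. Both are undecidable already for blind controllers [8, 13, 14]. This has led to a search for structural restrictions that give decidability.

**Significance of ambiguity.** The *ambiguity* of a POMDP is the number of state sequences consistent with a history of actions and observations. It can be exponential in the length of the history, because hidden paths can repeatedly split and merge. The classical proofs of inapproximability use both operations. In an *unambiguous* POMDP, the history and the current state determine the whole hidden path. Every coordinate of the unnormalized belief is then a single product of transition probabilities.

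**Previous results.** Two positive results are closest to ours.

- Daviaud, Jurdziński, Lazić, Mazowiecki, Pérez and Worrell [9] proved that the value of a polynomially ambiguous probabilistic automaton can be approximated. Finite ambiguity had been studied by Fijalkow, Riveros and Worrell [11]. These results concern blind controllers.
- Fijalkow, Ghosh, Kniazev, Pérez and Vandenhove [10] proved that the value of a *posterior-deterministic* POMDP can be approximated. Here observations are allowed, but hidden paths never split. This class is finitely ambiguous and contains the multi-environment MDPs [6, 15].

Polynomially ambiguous POMDPs include both classes. These results leave open whether their value can be approximated, even in the unambiguous case.

**Our contributions.** We answer this question negatively. Our instances are *merge-free*: an action, an observation and a successor state determine the predecessor state. This is the mirror image of posterior determinism, and it implies unambiguity.

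1. For merge-free POMDPs, no algorithm distinguishes value $1$ from value at most $\varepsilon$. Hence the approximation problem and the value-1 problem are undecidable. This holds even if the transition graph is fixed, every history has at most $22$ hidden paths, and every step announces the state with probability at least $1/2$.
2. Undecidability persists with two observations. By [9], the approximation problem is decidable with one.
3. Undecidability extends to long-run average, Büchi and parity objectives.

The main technical step is a simulation of counter machines by tests that are both short-lived and inexact. A test is a hidden path that leads to a loss. Since paths cannot merge, each test must end early to free its states. Its losing probability is therefore compared with a winning probability that keeps shrinking for the rest of the simulation. Moreover, value $1$ requires the tests to be passed with arbitrarily large margins, which also leaves room for cheating.

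We let the controller declare the remaining length of the simulation. The error in this declaration becomes the tolerance of the tests, and one of the tests prevents it from more than tripling in a step of the machine. The unit in which counters are written grows by a factor of six per step. Measured in this unit, the errors are summable, however long the run is.

**Related works.** Repeating an experiment until a rare outcome occurs goes back to Freivalds [12] and to Condon and Lipton [8]. Checking a counter machine by weighted runs that compare consecutive blocks of a word is also known; see Almagor, Boker and Kupferman [1] and [9]. Chistikov, Kiefer, Murawski and Purser [7] proved that boundedness of the ratio of two weighted automata is undecidable in general. Another decidable class is that of *strongly revealing* POMDPs [2, 3, 5], in which every possible transition has a positive chance of disclosing its destination. Our instances announce their state frequently, but not along every transition.

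## 2 Preliminaries

In this section we define POMDPs and their ambiguity, and fix the undecidable problem from which we reduce.

### 2.1 POMDPs and ambiguity

*POMDPs.* A POMDP consists of finite sets $S$, $A$, $O$ of states, actions and observations, an initial state $\iota\in S$, and a transition function $\delta$. For $r\in S$ and $a\in A$, the rational number $\delta(r,a)(o,r')$ is the probability of emitting $o$ and moving to $r'$.

A *history* is a word in $(A\times O)^*$. A *strategy* maps histories to distributions over actions. Every strategy is a mixture of deterministic ones, so upper bounds on probabilities need only be proved for deterministic strategies. Our target is an absorbing state $\mathsf{win}$, and the *value* is the supremum of the probability of reaching it.

*Ambiguity.* A *hidden path* of a history $a_1o_1\cdots a_to_t$ is a sequence of states $r_0=\iota,r_1,\dots,r_t$ with $\delta(r_{i-1},a_i)(o_i,r_i)>0$ for all $i$.

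**Definition 1.** A POMDP is

1. *polynomially ambiguous* if the number of hidden paths of a history is bounded by a polynomial in its length;
2. *unambiguous* if distinct hidden paths of the same history end in distinct states;
3. *posterior-deterministic* if for all $r,a,o$ there is at most one $r'$ with $\delta(r,a)(o,r')>0$;
4. *merge-free* if for all $a,o,r'$ there is at most one $r$ with $\delta(r,a)(o,r')>0$.

In a merge-free POMDP, a hidden path can be reconstructed backwards from the history and its last state. Hence merge-free POMDPs are unambiguous.

### 2.2 Two-counter machines

A *two-counter machine* has a finite set $Q$ of control states, including distinct states $q_{\rm init}$ and $q_{\rm halt}$, and a finite set of *instructions*. An instruction consists of:

- a source and a target in $Q$;
- an update $(d_1,d_2)\in\{-1,0,1\}^2$;
- at most one guard, of the form $c_i=0$ or $c_i>0$.

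An instruction with $d_i=-1$ must have the guard $c_i>0$. We assume that no instruction enters $q_{\rm init}$ or leaves $q_{\rm halt}$. We also assume that exactly one instruction $\tau_{\rm init}$ leaves $q_{\rm init}$, and that it has no guard.

A *control path* is a sequence $\tau_1,\dots,\tau_N$ of consecutive instructions leading from $q_{\rm init}$ to $q_{\rm halt}$. For an input $x\ge1$, put $(c_{1,0},c_{2,0})=(x,0)$. Obtain $(c_{1,j},c_{2,j})$ by adding the updates of $\tau_1,\dots,\tau_j$. The control path is a *halting run on $x$* if, for every $j$, the guard of $\tau_j$ holds for $(c_{1,j-1},c_{2,j-1})$.

**Theorem 1 (Minsky [16]).** *There is a two-counter machine $\mathcal M$ for which it is undecidable whether $\mathcal M$ has a halting run on a given integer $x\ge1$.*

We fix this machine and a rational $\varepsilon\in(0,1)$.

## 3 Linear Tests for Counter Machines

In this section we express halting by a system of linear inequalities. If the machine halts, they can be satisfied with arbitrarily large margins. Otherwise they cannot all be satisfied strictly.

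### 3.1 The tests

We describe a configuration by a vector $z=(p,u,v_1,v_2)\in\mathbb N^4$, and write $|z|=p+u+v_1+v_2$. The number $u$ is a unit, and $v_i/u$ is meant to be the value of counter $i$. The number $p$ is meant to estimate the total size of all earlier vectors.

For an instruction $\tau$ with update $(d_1,d_2)$, we define a list $\mathcal L(\tau)$ of linear forms $L(z',z)$, called *tests*. Here $z$ describes the configuration before $\tau$, and $z'=(p',u',v_1',v_2')$ the configuration after it.

- **(T1)** $\pm\frac12\,(p'-p-|z|)$.
- **(T2)** $\pm\frac1{12}\,(u'-6u)$.
- **(T3)** $\pm\frac1{12}\,(v_i'-6v_i-6d_iu)$ for $i=1,2$.
- **(T4)** $-\frac12v_i$ if the guard is $c_i=0$, and $\frac12(v_i-u)$ if it is $c_i>0$.
- **(T5)** For $\tau_{\rm init}$ only: $\ \pm\frac1{2x}(v_1-xu)$, $\ -\frac12v_2$, and $\ \frac{u}{60x}-\frac32p$.

Thus $\tau_{\rm init}$ has $12$ tests, and every other instruction has at most $9$.

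**Definition 2.** A *certificate* is a control path $\tau_1,\dots,\tau_N$ together with vectors $z_j=(p_j,u_j,v_{1,j},v_{2,j})\in\mathbb N^4$ for $0\le j\le N$. Put
$$T_j=\sum_{i<j}|z_i|,\qquad s_j=p_j-T_j .$$
We call $s_j$ the *slack*. For $1\le j\le N$ and $L\in\mathcal L(\tau_j)$, the *margin* of $(j,L)$ is
$$m(j,L)=s_{j-1}+L(z_j,z_{j-1}).$$

The tests are scaled so that they can be implemented by probabilities. Put $K=60x$ and
$$\widehat L(z',z)=K\bigl(|z'|+|z|+p+L(z',z)\bigr).$$

**Lemma 1.** *All eight coefficients of $\widehat L$ are positive integers. Moreover, in every certificate,*
$$\widehat L(z_j,z_{j-1})-K\,T_{j+1}=K\,m(j,L).$$

*Proof.* Every denominator in (T1)–(T5) divides $K$. The coefficient of $p$ in $L$ is at least $-3/2$, and every other coefficient is at least $-1/2$. In $|z'|+|z|+p$, the coefficient of $p$ is $2$ and the others are $1$. This proves the first claim. The second follows from $T_{j+1}=|z_j|+|z_{j-1}|+T_{j-1}$. ∎

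### 3.2 Correctness of the tests

**Lemma 2.** *If $\mathcal M$ halts on $x$, then for every integer $s\ge1$ there is a certificate whose margins are all at least $s$. Its control path does not depend on $s$.*

*Proof.* Take a halting run and define, in order of increasing $j$,
$$u_j=90xs\cdot6^j,\qquad v_{i,j}=c_{i,j}u_j,\qquad p_j=T_j+s .$$
Every slack equals $s$. The forms (T1), (T2), (T3) and (T5) evaluate to zero. The forms (T4) are nonnegative because the guards hold. ∎

**Lemma 3.** *If all margins of a certificate are positive, then its control path is a halting run on $x$.*

*Proof.* Whenever both $L$ and $-L$ belong to $\mathcal L(\tau_j)$, the assumption gives
$$|L(z_j,z_{j-1})|<s_{j-1}.\tag{1}$$
In particular, $s:=s_0=p_0$ is positive. We bound the slacks, the units and the counters in turn, and then verify the guards.

*Slacks.* We have $s_j-s_{j-1}=p_j-p_{j-1}-|z_{j-1}|$. By (T1) and (1), $s_j<3s_{j-1}$. Hence
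$$s_j\le 3^js.\tag{2}$$

*Units.* Put $U_j=u_j/6^j$ and $U=U_N$. By (T2), (1) and (2),
$$|U_j-U_{j-1}|<\frac{12\cdot3^{j-1}s}{6^j}=4s\,2^{-j}.$$
Summing over the later steps gives
$$|U_j-U|\le4s\,2^{-j}\qquad(0\le j\le N).\tag{3}$$
The last test of (T5) gives $s+\frac{u_0}{60x}-\frac32s>0$, that is, $u_0>30xs$. By (3),
$$U>26xs.\tag{4}$$

*Counters.* Put $V_{i,j}=v_{i,j}/6^j$, and let $d_i$ be the update of counter $i$ in $\tau_j$. By (T3), (1) and (2),
$$|V_{i,j}-V_{i,j-1}-d_iU_{j-1}|<4s\,2^{-j}.$$
By (3), replacing $U_{j-1}$ with $U$ adds an error of at most $8s\,2^{-j}$. So the quantity $V_{i,j}-c_{i,j}U$ changes by at most $12s\,2^{-j}$ in step $j$, and by at most $12s$ over all steps.

Initially, (T5) gives $|v_{1,0}-xu_0|<2xs$ and $0\le v_{2,0}<2s$. Together with (3), this yields $|V_{i,0}-c_{i,0}U|\le6xs$ for both counters. Consequently,
$$|V_{i,j}-c_{i,j}U|\le18xs\qquad(0\le j\le N).\tag{5}$$

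*Guards.* Suppose that $\tau_j$ has the guard $c_i=0$. By (T4), $v_{i,j-1}<2s_{j-1}$, so $0\le V_{i,j-1}<2s$ by (2). Then (4) and (5) give
$$|c_{i,j-1}|\,U\le20xs<U.$$
As $c_{i,j-1}$ is an integer, it is zero.

Suppose that $\tau_j$ has the guard $c_i>0$. By (T4), $v_{i,j-1}>u_{j-1}-2s_{j-1}$, so $V_{i,j-1}>U-6s$ by (2) and (3). Then (4) and (5) give
$$c_{i,j-1}U>U-24xs>0.$$
Thus every guard holds. ∎

## 4 Undecidability for Merge-free POMDPs

In this section we turn the tests into a POMDP $\mathcal P_x$. The controller spells out a certificate backwards, so that $T_j$ measures what remains to be played after $z_j$. We first describe the construction, then compute its value, and finally treat two observations and other objectives.

### 4.1 The construction

**Actions and states.** There are four *counting actions* $\mathsf p,\mathsf u,\mathsf v_1,\mathsf v_2$, one for each coordinate of $z$. The other actions are *markers*: the instructions of $\mathcal M$ and two further symbols $\#$ and $\mathsf{end}$. The states are:

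- the *main states* $[q]$ for $q\in Q$, and $[\#]$;
- the *test states* $[\tau,L,1]$ and $[\tau,L,2]$ for every instruction $\tau$ and $L\in\mathcal L(\tau)$;
- two absorbing states $\mathsf{win}$ and $\mathsf{lose}$.

The initial state is $\iota=[q_{\rm halt}]$.

**Silent transitions.** The following transitions emit the observation $\bot$.

| From | Action | To | Probability |
|---|---|---|---|
| main state other than $\iota$ | counting action | same state | $2^{-K}$ |
| $[q']$ | instruction $\tau$ from $q$ to $q'$ | $[q]$, and every $[\tau,L,1]$ | $1/32$ each |
| $[q_{\rm init}]$ | $\#$ | $[\#]$ | $1/32$ |
| $[\tau,L,1]$ | counting action for coordinate $y$ | same state | $2^{-\alpha}$, where $\alpha$ is the coefficient of $y'$ in $\widehat L$ |
| $[\tau,L,1]$ | any marker | $[\tau,L,2]$ | $1/32$ |
| $[\tau,L,2]$ | counting action for coordinate $y$ | same state | $2^{-\beta}$, where $\beta$ is the coefficient of $y$ in $\widehat L$ |

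**Announced transitions.** Every other transition, from a state $r$ to a state $r'$, emits the observation $(r,r')$.

- From $[\#]$, the action $\mathsf{end}$ leads to $\mathsf{win}$ with probability $\varepsilon/32$.
- From $[\tau,L,2]$, every marker leads to $\mathsf{lose}$ with probability $1/32$.
- For every main or test state and every action, all remaining probability goes to $\iota$. We call this transition a *restart*.
- The states $\mathsf{win}$ and $\mathsf{lose}$ have self-loops under every action.

If we name each test by its position in $\mathcal L(\tau)$, then only the probabilities depend on $x$. The set of transitions with positive probability does not.

**Lemma 4.** *The POMDP $\mathcal P_x$ is merge-free. Every step is announced with probability at least $1/2$, and every history has at most $22$ hidden paths.*

*Proof.* By Lemma 1, the total probability of silent transitions is at most $1/2$ under a counting action. Under a marker it is at most $13/32$. In particular, the restart probabilities are positive.

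An announced transition names its source. A silent transition under a counting action is a self-loop. Under a marker, the silent transitions have unique sources as well:

- under an instruction $\tau$ with target $q'$, a main state or a state $[\tau,L,1]$ is entered only from $[q']$;
- the state $[\#]$ is entered only from $[q_{\rm init}]$;
- the state $[\tau,L,2]$ is entered only from $[\tau,L,1]$.

Hence $\mathcal P_x$ is merge-free, and it suffices to count the possible last states of a history.

After an announcement there is one possible state. During the silent steps that follow, at most one main state is possible. Every possible test state was started by one of the last two markers. These cannot both start the tests of $\tau_{\rm init}$, because no instruction enters $q_{\rm init}$. The total is therefore at most $1+12+9=22$. ∎

### 4.2 The reachability value

A *round* starts in $\iota$ and ends with the first announced transition. For an infinite action sequence $w$, let $W(w)$ and $F(w)$ be the probabilities that a round played according to $w$ ends in $\mathsf{win}$ and in $\mathsf{lose}$, respectively.

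We say that $w$ *spells* a certificate if it has a prefix
$$\tau_N\,B_N\;\tau_{N-1}\,B_{N-1}\cdots\tau_1\,B_1\;\#\,B_0\;\mathsf{end},$$
where $B_j$ is a word of counting actions whose letter counts are $z_j$.

**Lemma 5.** *We have $W(w)>0$ if and only if $w$ spells a certificate. In that case,*
$$\frac{F(w)}{W(w)}=\frac1\varepsilon\sum_{j=1}^N\ \sum_{L\in\mathcal L(\tau_j)}32^{\,j-1}\,2^{-K\,m(j,L)} .$$

*Proof.* A round that ends in $\mathsf{win}$ visits only main states before its last step. Their transitions require a control path in reverse order, followed by $\#$ and $\mathsf{end}$, with arbitrary counting actions between the markers. This proves the first claim.

Suppose that $w$ spells a certificate. Let $P_j>0$ be the probability that the round is still running and is in a main state just before $\tau_j$ is played. To win from there, it must stay in main states through $j+1$ markers and $T_{j+1}$ counting actions, and then take the transition to $\mathsf{win}$. Thus, for every $j$,
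$$W(w)=P_j\cdot32^{-(j+1)}\cdot2^{-KT_{j+1}}\cdot\frac{\varepsilon}{32}.$$

A round that ends in $\mathsf{lose}$ leaves the main states at some marker $\tau_j$, by entering some $[\tau_j,L,1]$. It survives $B_j$, moves to $[\tau_j,L,2]$ at the next marker, survives $B_{j-1}$, and loses at the marker after that. For given $j$ and $L$, this has probability
$$P_j\cdot32^{-3}\cdot2^{-\widehat L(z_j,z_{j-1})}.$$
These events are disjoint and account for all of $F(w)$. Dividing each probability by $W(w)$ and applying Lemma 1 gives the formula. ∎

**Lemma 6.** *If $\mathcal M$ halts on $x$, then $\mathcal P_x$ has value $1$. Otherwise its value is at most $\varepsilon$.*

*Proof.* Suppose that $\mathcal M$ halts on $x$. Let $w_s$ spell the certificate of Lemma 2 with margins at least $s$. As $N$ does not depend on $s$, Lemma 5 shows that $F(w_s)/W(w_s)\to0$ as $s\to\infty$. Consider the strategy that plays $w_s$ from the beginning in every round. The rounds are independent and end almost surely, so this strategy wins with probability
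$$\frac{W(w_s)}{W(w_s)+F(w_s)},$$
which tends to $1$.

Suppose that $\mathcal M$ does not halt on $x$. By Lemma 3, every certificate has a margin that is at most $0$. Lemma 5 then gives $W(w)\le\varepsilon F(w)$ for every $w$.

Fix a deterministic strategy. Let $H$ be the set of histories that are empty or end with a restart. After $h\in H$, the strategy follows a fixed sequence $w_h$ for as long as it observes $\bot$. Therefore
$$\Pr[\text{reach }\mathsf{win}]=\sum_{h\in H}\Pr[h]\,W(w_h)\le\varepsilon\sum_{h\in H}\Pr[h]\,F(w_h)=\varepsilon\Pr[\text{reach }\mathsf{lose}]\le\varepsilon .\qquad∎$$

The POMDP $\mathcal P_x$ is computable from $x$. Theorem 1 and Lemmas 4 and 6 now give our main result.

**Theorem 2.** *For every rational $\varepsilon\in(0,1)$, no algorithm distinguishes merge-free POMDPs of reachability value $1$ from those of value at most $\varepsilon$. This holds even for a fixed transition graph in which every history has at most $22$ hidden paths, and even if every step announces the state with probability at least $1/2$.*

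*In particular, the value-1 problem is undecidable for unambiguous POMDPs, and their value cannot be approximated within any fixed additive error smaller than $1/2$.*

### 4.3 Two observations and other objectives

**Two observations.** An announcement can be transmitted one bit at a time without merging hidden paths. The following lemma is proved in the appendix.

**Lemma 7.** *From $\mathcal P_x$ one can compute a merge-free POMDP with two observations and the same value, in which every history has at most $44$ hidden paths.*

Together with Lemma 6, this gives the following.

**Theorem 3.** *For every rational $\varepsilon\in(0,1)$, no algorithm distinguishes value $1$ from value at most $\varepsilon$ for merge-free POMDPs with two observations and at most $44$ hidden paths per history.*

With one observation and an absorbing target, the value is the supremum of the acceptance probabilities of a probabilistic automaton. Under polynomial ambiguity, this supremum can be approximated to any precision [9]. So the number of observations in Theorem 3 cannot be lowered.

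**Other objectives.** We use the standard passage from value $1$ to infinitely many successes, as in Baier, Bertrand and Größer [4].

**Theorem 4.** *For merge-free POMDPs, no algorithm distinguishes*

1. *long-run average value $1$ from value at most $\varepsilon$, with rewards in $\{0,1\}$;*
2. *Büchi value $1$ from Büchi value $0$;*
3. *the existence of an almost-surely winning strategy from value $0$, for parity objectives with three priorities.*

*Proof.* For the first claim, give reward $1$ to $\mathsf{win}$ and reward $0$ to all other states.

For the third claim, replace the self-loops of $\mathsf{win}$ and $\mathsf{lose}$ by restarts. The POMDP remains merge-free. The objective is to visit $\mathsf{win}$ infinitely often and $\mathsf{lose}$ finitely often, which is a parity objective with three priorities. Call a visit to either state an *outcome*.

If $\mathcal M$ halts on $x$, fix $\eta>0$. The strategies of Lemma 6 produce an outcome almost surely. We can therefore play so that there are infinitely many outcomes and the $i$-th is $\mathsf{lose}$ with probability at most $\eta2^{-i}$. By the Borel–Cantelli lemma, the objective holds almost surely.

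If $\mathcal M$ does not halt, then after every restart the next outcome is $\mathsf{win}$ with conditional probability at most $\varepsilon$. So, for every $i$, the probability that outcomes $i,i+1,\dots$ all exist and are wins is $0$. Hence the value is $0$.

For the second claim, keep $\mathsf{lose}$ absorbing and require infinitely many visits to $\mathsf{win}$. The same arguments give value at least $1-\eta$ for every $\eta>0$ if $\mathcal M$ halts, and value $0$ otherwise. ∎

*Concluding remarks.* Forbidding hidden paths to split makes the reachability value approximable [10], whereas forbidding them to merge does not. We have not optimized the constant $22$. Our reduction starts unboundedly many tests between two announcements, and we leave open the case in which hidden paths split only immediately after the state has been announced.

## Appendix

### A Proof of Lemma 7

Use the observations $0$ and $1$. Silent transitions and the self-loops of $\mathsf{win}$ and $\mathsf{lose}$ emit $0$.

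Every remaining transition leads from a main or test state $r$ to a state $t\in\{\iota,\mathsf{win},\mathsf{lose}\}$. Give the pairs $(r,t)$ distinct binary codes $\kappa(r,t)$ of equal length, all ending in $1$. Add a state $\langle t,y\rangle$ for every nonempty suffix $y$ of a code $\kappa(r,t)$. For the empty word $y$, let $\langle t,y\rangle$ denote $t$ itself.

Replace each such transition from $r$ to $t$ by one with the same action and probability that emits $1$ and enters $\langle t,\kappa(r,t)\rangle$. From a state $\langle t,by\rangle$, where $b$ is a bit, every action emits $b$ and leads to $\langle t,y\rangle$.

- *Merge-freeness.* The state $\langle t,\kappa(r,t)\rangle$ is entered only from $r$. For a shorter nonempty $y$, the state $\langle t,y\rangle$ is entered with observation $b$ only from $\langle t,by\rangle$. The state $t$ is entered with observation $1$ only from $\langle t,1\rangle$. With observation $0$, the states $\mathsf{win}$ and $\mathsf{lose}$ are entered only from themselves. No silent transition enters $\iota$, because no instruction leaves $q_{\rm halt}$. All other states keep their incoming transitions.
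- *Hidden paths.* At the first $1$ of a round, each of the at most $22$ hidden paths has at most two continuations. While the code is emitted, each has at most one. After the code, one path remains.
- *Value.* The first $1$ of a round marks the start of a code of known length. Actions played during the code have no effect, and the code identifies the original announcement. Strategies therefore translate in both directions with the same probability of reaching $\mathsf{win}$. ∎
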